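\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\setlist[enumerate]{label=\rm(\roman*),nosep}

\title{A short proof of robustness for expander graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $(n,d,\lambda)$-graph with $3\mid n$ and $\lambda\le\eps d^2/n$. Chen, Chen, Han and Zhao proved that the threshold for a triangle factor in a random subgraph of $G$ is $(n\log n)^{1/3}/d$, provided that $d\ge Cn^{5/6}\log^{1/2}n$.

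We give a short proof which needs no assumption on the size of $d$, and so answers a question of those authors. It uses neither iterative absorption nor Morris's theorem that $G$ has a triangle factor, which follows as a corollary. The key observation is that joining each edge of a random matching to its common neighbors gives a bipartite expander. Hall's theorem then completes the factor.

We also give a short derivation of their threshold for Hamiltonian cycles from the Hamiltonicity of expanders.
\end{abstract}

\section{Introduction}
A \emph{triangle factor} of a graph is a family of vertex-disjoint triangles covering all its vertices. It is a standard test case for methods that find spanning structures in sparse graphs. In the random graph $G(n,p)$, its threshold is $n^{-2/3}\log^{1/3}n$, by a theorem of Johansson, Kahn and Vu~\cite{JKV}.

The corresponding problem for pseudorandom graphs is usually posed for \emph{$(n,d,\lambda)$-graphs}. These are the $d$-regular graphs on $n$ vertices, with $d\ge1$, in which all adjacency eigenvalues but the largest lie in $[-\lambda,\lambda]$. Krivelevich, Sudakov and Szab\'o~\cite{KSS} conjectured that $\lambda\le\eps d^2/n$ forces a triangle factor when $3\mid n$ and $\eps$ is a small constant. Alon's triangle-free graphs~\cite{Alon} show that only the constant could be improved. Nenadov~\cite{Nenadov} came within a factor of $\log n$, and Morris~\cite{Morris} proved the conjecture by a long absorption argument.

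Robustness combines the two settings. Write $G_p$ for the random subgraph of $G$ that keeps each edge independently with probability $p$. Frieze and Krivelevich~\cite{FK} studied Hamiltonian cycles in $G_p$ for pseudorandom $G$, and asked about triangle factors. Chen, Chen, Han and Zhao~\cite[Theorem~1.6]{CCHZ} found the threshold for $d\ge Cn^{5/6}\log^{1/2}n$, and asked how small $d$ may be. Our main purpose is to give a simple proof of their theorem. The proof works for every $d$.

\begin{theorem}\label{thm:triangle}
There are absolute constants $\eps,K>0$ such that the following holds for every $(n,d,\lambda)$-graph $G$ with $3\mid n$ and $\lambda\le\eps d^2/n$.
\begin{enumerate}
\item If $p\ge K(n\log n)^{1/3}/d$, then with high probability $G_p$ has a triangle factor.
\item If $p\le\frac13(n\log n)^{1/3}/d$, then with high probability some vertex lies in no triangle of $G_p$.
\end{enumerate}
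\end{theorem}

As in~\cite{CCHZ}, we reduce (i) to the construction of a spread distribution on the triangle factors of $G$. The reduction uses the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} and a coupling in the style of Riordan~\cite{Riordan}. The construction in~\cite{CCHZ} takes a random vortex of about $\log n$ nested sets, keeps them pseudorandom by a theorem of Ferber, Han, Mao and Vershynin~\cite{FHMV}, covers down level by level, and applies Morris's theorem to the last set.

Our construction has three steps and assumes no result on triangle factors.
\begin{enumerate}[label=\arabic*.]
\item Take a random matching of linear size, and join each of its edges to the vertices that extend it to a triangle. This bipartite graph has typical degree of order $d^2/n$ and second singular value $O(\eps d^2/n)$, so it is an expander.
\item Pass to a submatching with well-behaved degrees. Among the other vertices, remove random triangles greedily until as many vertices remain as there are matching edges.
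\item Match these edges to these vertices by Hall's theorem.
\end{enumerate}

\smallskip
Several ideas are borrowed. Inequality~\eqref{eq:swap}, which underlies the first step, is a version of the bound on swap walks in high-dimensional expanders due to Dikstein and Dinur~\cite{DD} and to Alev, Jeronimo and Tulsiani~\cite{AJT}. Matrix concentration is used to pass expansion to random vertex subsets, and then to find perfect matchings, in~\cite{FHMV} and by M\"uyesser~\cite{Muyesser}. The second step is a variant of the greedy procedures in~\cite{CCHZ}. In the third step each vertex picks a bounded number of random edges. This model goes back to Walkup~\cite{Walkup}, and Pham, Sah, Sawhney and Simkin~\cite{PSSS} used it to obtain spread matchings in dense graphs.

The other main result of Chen, Chen, Han and Zhao~\cite[Theorem~1.3]{CCHZ} concerns Hamiltonian cycles.

\begin{theorem}[\cite{CCHZ}]\label{thm:ham}
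Fix $\gamma\in(0,1]$, and let $G$ be an $(n,d,\lambda)$-graph with $\lambda=o(d)$.
\begin{enumerate}
\item If $p=(1+\gamma)\log n/d\le1$, then with high probability $G_p$ is Hamiltonian.
\item If $p=(1-\gamma)\log n/d$ and $d\ge\gamma^{-1}\log n$, then with high probability $G_p$ has an isolated vertex.
\end{enumerate}
\end{theorem}

The degree condition is written as $d=\Omega(\log n)$ in~\cite{CCHZ}. In (ii) its constant has to depend on $\gamma$, since Chen, Chen, Im and Wang~\cite{CCIW}, who proved the stronger hitting time result, located the threshold at $1-n^{-1/d}$. Like~\cite{CCHZ}, we deduce (i) from the Hamiltonicity of expanders~\cite{DMMPS}. Here we shorten only the deduction: one norm estimate replaces an analysis of four ranges of set sizes.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:pre} collects notation and tools. Section~\ref{sec:ham} proves Theorem~\ref{thm:ham} and is not used afterwards. Section~\ref{sec:coupling} contains the coupling, and Section~\ref{sec:triangle} proves Theorem~\ref{thm:triangle}. We close with two remarks in Section~\ref{sec:end}.

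\section{Preliminaries}\label{sec:pre}
We write $\deg(x,Y)$ for the number of neighbors of $x$ in $Y$, and $e(X,Y)=\sum_{x\in X}\deg(x,Y)$. The symbol $\|\cdot\|$ denotes the Euclidean or the operator norm, and $J$ is an all-ones matrix. Logarithms are natural, and $n$ is always sufficiently large.

Call a graph \emph{$(\rho,\beta)$-spectral} if its adjacency matrix $A$ satisfies $\|A-\rho J\|\le\beta$. For a bipartite graph with given parts, we use the biadjacency matrix instead. The property passes to induced subgraphs, and every $(n,d,\lambda)$-graph is $(d/n,\lambda)$-spectral. Applying $A-\rho J$ or its transpose to the indicator vector of $Y$ gives the two usual forms of the expander mixing lemma:
\begin{gather}
\bigl|e(X,Y)-\rho|X||Y|\bigr|\le\beta\sqrt{|X||Y|},\label{eq:mix}\\
\sum_x\bigl(\deg(x,Y)-\rho|Y|\bigr)^2\le\beta^2|Y|.\label{eq:var}
\end{gather}
In the bipartite case, $Y$ lies in either part, while $X$ and $x$ lie in the other.

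Besides the inequalities of Chernoff and Harris, we need the matrix Chernoff bound.

\begin{lemma}[{\cite[Theorem~1.1]{Tropp}}]\label{lem:chernoff}
Let $X_1,\dots,X_\ell$ be independent random positive semidefinite $n\times n$ matrices with $\|X_i\|\le R$. If $t\ge6\|\sum_i\EE X_i\|$, then $\PP[\|\sum_iX_i\|\ge t]\le n2^{-t/R}$.
\end{lemma}

Whenever triangles are concerned, $\eps$ is a sufficiently small absolute constant, and we put
\[
q=d/n,\qquad D=d^2/n=q^2n,\qquad \Delta=2n^{1/6}D.
\]
Thus a typical edge lies in about $D$ triangles. The next lemma removes the edges that lie in far more.

\begin{lemma}\label{lem:clean}
Let $G$ be an $(n,d,\lambda)$-graph with $\lambda\le\eps D$. Then $d\ge n^{2/3}$, so that $D\ge n^{1/3}$, and each vertex lies in at most $dD$ triangles. Moreover, $G$ has a $(q,2\eps D)$-spectral spanning subgraph in which all degrees are in $[0.9d,d]$ and each edge lies in at most $\Delta$ triangles.
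\end{lemma}
\begin{proof}
The first claim is clear if $d>n/2$. Otherwise $nd=\operatorname{tr}A^2\le d^2+n\lambda^2$ gives $d/2\le\eps^2d^4/n^2$, so $d^3\ge n^2$. By~\eqref{eq:mix}, a neighborhood spans at most $(qd^2+\eps Dd)/2\le dD$ edges.

Delete all edges that lie in more than $\Delta$ triangles. By~\eqref{eq:var} with $Y=N(a)$, a vertex $a$ loses at most $\eps^2D^2d/(n^{1/6}D)^2=\eps^2dn^{-1/3}\le\eps D$ edges. So the adjacency matrix changes by at most $\eps D$ in norm.
\end{proof}

\section{Robust expansion and Hamiltonian cycles}\label{sec:ham}
An $n$-vertex graph is a \emph{$C$-expander} if every set $X$ with $|X|<n/2C$ has at least $C|X|$ neighbors outside $X$, and any two disjoint sets of size at least $n/2C$ are joined by an edge. We quote two results, for use in this section only.

\begin{theorem}[\cite{DMMPS}]\label{thm:DMMPS}
There is a constant $C\ge2$ such that every $C$-expander on at least three vertices is Hamiltonian.
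\end{theorem}

\begin{theorem}[{\cite[Section~3]{BvH}}]\label{thm:BvH}
Let $X$ be a random symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, have mean zero and lie in $[-1,1]$. If $\sum_j\EE X_{ij}^2\le\sigma^2$ for all $i$, then $\EE\|X\|=O(\sigma+\sqrt{\log n})$.
\end{theorem}

Theorem~\ref{thm:BvH} was applied to random subgraphs of pseudorandom graphs in the same way by Aigner-Horev, Hefetz, Person and Trushkin~\cite{AHPT}.

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
(i) Put $t=\gamma/4$ and $\delta=t/\log(1/t)$. By Markov's inequality for $t^{\deg(v)}$, a vertex $v$ has degree at most $\delta\log n$ in $G_p$ with probability at most $t^{-\delta\log n}\exp(-(1-t)pd)\le n^{-1-\gamma/4}$. Theorem~\ref{thm:BvH} gives $\EE\|A(G_p)-pA(G)\|=O(\sqrt{\log n})$, and $p\lambda=o(\log n)$. Hence with high probability $G_p$ has minimum degree at least $\delta\log n$ and is $((1+\gamma)\log n/n,\,o(\log n))$-spectral.

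Such a graph is a $C$-expander. Indeed, by~\eqref{eq:mix}, two sets with no edge between them have sizes whose product is $o(n^2)$. This gives the second condition. Suppose that $X$ violates the first, and let $Y$ consist of $X$ and its neighbors. Then $|Y|\le(C+1)|X|\le3n/4$, and no edge joins $X$ to the complement of $Y$. So $|X|=o(n)$, and~\eqref{eq:mix} gives $\delta|X|\log n\le e(X,Y)=o(|X|\log n)$, a contradiction. Now apply Theorem~\ref{thm:DMMPS}.

(ii) Here $p\le\gamma(1-\gamma)$. The number of isolated vertices has mean $\mu=n(1-p)^d\ge n^{1-(1-\gamma)/(1-p)}\to\infty$ and variance at most $\mu+ndp(1-p)^{2d-1}=o(\mu^2)$. Chebyshev's inequality finishes the proof.
\end{proof}

\section{Sparse triangle coupling}\label{sec:coupling}
Let $\cT$ be the set of triangles of a graph $G$, and let $\cT_\pi$ keep each of them independently with probability $\pi$. We compare $\cT_\pi$ with the triangles of $G_p$. The testing procedure and its auxiliary coins are due to Riordan~\cite{Riordan}, and are also used in~\cite{CCHZ}. Averaging over the coins makes the analysis short.

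\begin{lemma}[Coupling lemma]\label{lem:coupling}
Let $G$ be an $n$-vertex graph in which each edge lies in at most $\Delta$ triangles and each vertex in at most $\tau$ triangles. Suppose that
\[
p\le n^{-1/4},\qquad \Delta p^2\le n^{-1/7},\qquad \tau p^3\le\log^2n,
\]
and let $\pi=2^{-38}p^3$. Then there is a coupling in which, with high probability, every member of $\cT_\pi$ is a triangle of $G_p$.
\end{lemma}
\begin{proof}
We regard triangles as sets of edges. Give each triangle an independent fair coin, and call it \emph{open} if it lies in $G_p$ and its coin shows heads. Go through the triangles in a fixed order. On reaching $T$, let $\pi_T$ be the conditional probability that $T$ is open, given the history. If $\pi_T\ge\pi$, then with probability $\pi/\pi_T$ ask whether $T$ is open, and \emph{accept} it if so. If $\pi_T<\pi$, declare failure, and accept $T$ and each later triangle independently with probability $\pi$. The accepted set is distributed as $\cT_\pi$, so it suffices to show that failure is unlikely.

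Consider the moment when $T$ is reached, with no earlier failure. Let $R$ be the union of the accepted triangles, and let $\cN$ be the set of triangles found not to be open. Let $F$ be the union of $R$ and a fresh copy of $G_p$. Averaging over the coins of $\cN$ shows that the conditional law of $G_p$ is the law of $F$ reweighted by
\[
w(F)=2^{-|\{T'\in\cN\,:\,T'\subseteq F\}|}.
\]
Let $X$ count the members of $\cN$ that have one edge in $T$ and their other two edges in $F$. Then $w(F\cup T)\ge w(F)2^{-X}$, and both factors on the right are decreasing in $F$. The inequalities of Harris and Jensen give
\[
\pi_T=\frac{p^{|T\setminus R|}}2\cdot\frac{\EE\,w(F\cup T)}{\EE\,w(F)}\ge\frac{p^3}2\,\EE\,2^{-X}\ge p^3\,2^{-1-\EE X}.
\]
So failure at $T$ requires $\EE X>37$.

With high probability the final accepted set has the following two properties.
\begin{enumerate}[label=(\alph*)]
\item Each vertex lies in at most $2\log^2n$ accepted triangles.
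\item No edge $uv$ has five common neighbors $z_1,\dots,z_5$ such that the ten edges $uz_i,vz_i$ lie, respectively, in ten distinct accepted triangles.
\end{enumerate}
Indeed, (a) follows from Chernoff's bound, and (b) fails with probability at most $n^2\Delta^{15}\pi^{10}\le n^2(\Delta p^2)^{15}=o(1)$. We show that (a) and (b) exclude failure.

Sort the triangles that $X$ may count by how many of their two edges outside $T$ lie in $R$. Those with none contribute at most $3\Delta p^2=o(1)$ to $\EE X$. By (a), all degrees in $R$ are at most $4\log^2n$, so those with one contribute at most $24p\log^2n=o(1)$. Thus if $\EE X>37$, then some edge $uv$ of $T$ lies in $13$ triangles $uvz\in\cN$ with $uz,vz\in R$. For each such $z$, choose accepted triangles $S_z\ni uz$ and $S'_z\ni vz$. Since $uvz$ was not accepted, $S_z$ misses $v$ and $S'_z$ misses $u$. Hence each $z$ shares a chosen triangle with at most two others. We can therefore pick five of the $13$ vertices whose ten triangles are distinct, contrary to (b).
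\end{proof}

\section{Robust triangle factors}\label{sec:triangle}
\subsection{Spreadness}
\begin{defn}
A random subset $Q$ of a finite set is \emph{$\sigma$-spread} if $\PP[S\subseteq Q]\le\sigma^{|S|}$ for every set $S$.
\end{defn}
Conditioning a $\sigma$-spread set on an event of probability at least $1/2$ leaves it $2\sigma$-spread.

\begin{theorem}[\cite{FKNP}]\label{thm:FKNP}
There is an absolute constant $K_0$ with the following property. Let $Q$ be a $\sigma$-spread random $\ell$-element subset of a finite set $\Omega$, and keep each element of $\Omega$ independently with probability $\pi\ge K_0\sigma\log\ell$. Then the kept set contains a possible value of $Q$ with probability tending to $1$ as $\ell\to\infty$.
\end{theorem}

Our goal is a random triangle factor that is $O(1/dD)$-spread as a set of triangles. In Sections~\ref{sec:matching}--\ref{sec:hall}, $G=(V,E)$ is the subgraph given by Lemma~\ref{lem:clean}. We put $\alpha=10^{-5}$ and take $\eps$ small in terms of $\alpha$. All implicit constants are absolute. Fix a set $U\subseteq V$ such that
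\begin{equation}\label{eq:U}
n/4\le|U|\le n/3\qquad\text{and}\qquad\deg(v,V\setminus U)\ge d/2\quad\text{for all }v\in V.
\end{equation}
By Chernoff's bound, a random set of density $0.3$ has these properties with high probability.

\subsection{Find an expanding matching}\label{sec:matching}
For a matching $M$ in $G$, let $\Gamma_M$ be the bipartite graph with parts $M$ and $V$ in which $ab\in M$ is joined to $c\in V$ whenever $abc$ is a triangle of $G$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:matching}
There is a $(1/d)$-spread random matching $M$ in $G[U]$ such that, in every outcome, $n/1000\le|M|\le n/400$ and $\Gamma_M$ is $(q^2,3\eps D)$-spectral.
\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix of $G$ and let $B=A-qJ$, so that $\|B\|\le2\eps D$. For an edge $ab$, define $x_{ab}\in\mathbb R^V$ by
\[
x_{ab}(c)=A_{ac}A_{bc}-q^2=A_{ac}B_{bc}+qB_{ac}.
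\]
The vectors $x_e$ with $e\in M$ are the rows of the biadjacency matrix of $\Gamma_M$ minus $q^2J$. So the spectral condition says that $\|\sum_{e\in M}x_ex_e^{\top}\|\le9\eps^2D^2$.

Let $f\in\mathbb R^V$ be a unit vector, and let $f_a$ agree with $f$ on $N(a)$ and vanish elsewhere. Then $\langle x_{ab},f\rangle=(Bf_a)_b+q(Bf)_a$ and $\sum_a\|f_a\|^2\le d$. Therefore
\begin{equation}\label{eq:swap}
\sum_{e\in E}\langle x_e,f\rangle^2=\frac12\sum_a\sum_{b\in N(a)}\langle x_{ab},f\rangle^2\le\sum_a\|Bf_a\|^2+q^2d\|Bf\|^2\le2d\|B\|^2\le8\eps^2D^2d.
\end{equation}

By~\eqref{eq:mix}, $G[U]$ has at least $dn/40$ edges. Sample $\ell=\lfloor n/400\rfloor$ of them, $e_1,\dots,e_\ell$, uniformly and independently. Each edge is sampled at most $1/(10d)$ times in expectation. By~\eqref{eq:swap}, the matrices $X_i=x_{e_i}x_{e_i}^{\top}$ thus satisfy $\|\sum_i\EE X_i\|\le\eps^2D^2$. Also $\|X_i\|=\|x_{e_i}\|^2\le\Delta+q^4n\le2\Delta$. Since $D^2/\Delta\ge n^{1/6}/2$, Lemma~\ref{lem:chernoff} shows that $\|\sum_iX_i\|\le9\eps^2D^2$ with high probability.

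Two given samples share a vertex with probability at most $80/n$. So the expected number of samples that meet an earlier one is at most $\ell/10$, and with probability at least $4/5$ there are at most $\ell/2$ of them. Discard these samples to obtain a $1/(10d)$-spread matching $M$. Dropping positive semidefinite terms does not increase the norm of the sum. It remains to condition on the two events above.
\end{proof}

A few vertices of $\Gamma_M$ may have atypical degree. We deal with them by passing to a core.

\begin{lemma}\label{lem:core}
For each outcome $M$ in Lemma~\ref{lem:matching}, there are $M'\subseteq M$ and disjoint sets $P\subseteq U\setminus V(M)$ and $Z\subseteq V$ such that
\begin{enumerate}
\item $|M'|\ge|P|+\alpha n$ and $|Z|\le n/20$;
\item whenever $P\subseteq Y\subseteq V\setminus Z$, all degrees of $\Gamma_M[M',Y]$ lie in $[\alpha D,2D]$.
\end{enumerate}
\end{lemma}
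\begin{proof}
All degrees and edge counts here refer to $\Gamma_M$. By~\eqref{eq:var}, each part has at most $9\eps^2n$ vertices of degree above $2D$. Let $h=\lceil2\alpha n\rceil$. Avoiding those vertices, choose $M_0\subseteq M$ of size $10h$ and $P_0\subseteq U\setminus V(M)$ of size $h$. The error term in~\eqref{eq:mix} is at most $3\eps Dn\le q^2h^2$, so $e(M_0,P_0)\ge9q^2h^2$.

Repeatedly delete from $\Gamma_M[M_0,P_0]$ a vertex with fewer than $\alpha D$ remaining neighbors, and let $M'$ and $P$ be the parts that survive. As $\alpha D\le q^2h/2$, fewer than $6q^2h^2$ edges are lost. Hence
\[
3q^2h^2\le e(M',P)\le q^2|M'|h+q^2h^2,
\]
and so $|M'|\ge2h\ge|P|+\alpha n$.

Let $Z=\{v\in V:\deg(v,M')\notin[\alpha D,2D]\}$. Then $Z\cap P=\emptyset$ and (ii) holds. Since $4\alpha D\le q^2|M'|\le D$, inequality~\eqref{eq:var} gives $|Z|\le(3\eps D)^2n/(3\alpha D)^2\le n/20$.
\end{proof}

\subsection{Covering lemma}
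We must cover $Z$ by triangles, although it may be much larger than a neighborhood. It is enough always to serve the vertex with the fewest remaining neighbors first.

\begin{lemma}\label{lem:greedy}
Let $Z\subseteq W\subseteq V$, where $|W|\ge2n/3$, $|Z|\le n/20$ and $G[W]$ has minimum degree at least $d/2$. Let $t\ge|Z|$ be an integer with $|W|-3t\ge\alpha n$. Then there is an $O(1/dD)$-spread random family of $t$ disjoint triangles in $G[W]$ that always covers $Z$.
\end{lemma}
\begin{proof}
For $i=1,\dots,t$, let $W_i$ be the set of vertices of $W$ still uncovered before step $i$. If $W_i$ meets $Z$, let $v_i\in W_i\cap Z$ minimize $\deg(v_i,W_i)$. Otherwise let $v_i\in W_i$ maximize it. Choose a uniformly random triangle of $G[W_i]$ containing $v_i$.

\begin{claim}
At every step, $\deg(v_i,W_i)\ge\alpha d/2$.
\end{claim}
\begin{proof}[Proof of claim]
If $W_i$ misses $Z$, this holds because $G[W_i]$ has average degree at least $\alpha d-2\eps D$, by~\eqref{eq:mix}. Otherwise $i\le|Z|$, so $|W_i|\ge n/2$. Suppose that $\deg(v_i,W_i)<d/5$. Each step covers three vertices, so $i>g:=\lfloor d/30\rfloor$. At each step $j$ with $i-g\le j<i$, the vertex $v_j$ was preferred to $v_i$. Hence
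\[
\deg(v_j,W_i)\le\deg(v_j,W_j)\le\deg(v_i,W_j)<d/5+3g\le0.3d.
\]
But $q|W_i|\ge d/2$, so~\eqref{eq:var} gives $g(d/5)^2\le4\eps^2D^2n\le4\eps^2d^3$, a contradiction.
\end{proof}

By the claim and~\eqref{eq:mix}, the neighborhood of $v_i$ in $W_i$ spans at least $L:=\alpha^2dD/16$ edges. So each step has at least $L$ choices. Fix a family $S$ of disjoint triangles. A member of $S$ has at most one chance to be chosen, namely at the first step $i$ at which it contains $v_i$. Different members have their chances at different steps, and each succeeds with conditional probability at most $1/L$. So all are chosen with probability at most $L^{-|S|}$.
\end{proof}

\subsection{Perfect matching lemma}\label{sec:hall}
\begin{lemma}\label{lem:hall}
Let $F$ be a $(q^2,3\eps D)$-spectral bipartite graph with both parts of size $m\in[\alpha n,n]$ and all degrees in $[\alpha D,2D]$. Then $F$ has an $O(1/D)$-spread random perfect matching.
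\end{lemma}
\begin{proof}
Let $\eta=\alpha/100$, and let $k$ be an even constant, large in terms of $\alpha$. Let each vertex independently pick a uniformly random set of $k$ incident edges, and let $H$ be the graph of picked edges. An edge can be picked from either end, so $H$ is $r$-spread with $r=2k/(\alpha D)$. It suffices to show that $H$ has a perfect matching with high probability, since we can then condition on this event and take any one.

Suppose that $H$ has none. Among the subsets of either part that violate Hall's condition, let $X$ be a smallest. Put $s=|X|$ and $Y=N_H(X)$, and let $Y'$ be the rest of the part containing $Y$. By minimality, $|Y|=s-1$ and $H[X\cup Y]$ is connected. The set $Y'$ has size $m-s+1$ and no neighbor in $X$, so it also violates Hall's condition. Hence $|Y'|\ge s$.

\smallskip
\emph{Case 1: $s>\eta n$.} By~\eqref{eq:mix}, $e_F(X,Y')\ge\eta^2nD/2$. For given $X$ and $Y'$, the probability that no vertex of $X$ picks an edge to $Y'$ is at most
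\[
\prod_{x\in X}\Bigl(1-\frac{\deg_F(x,Y')}{2D}\Bigr)^k\le\exp(-k\eta^2n/4).
\]
There are at most $2\cdot4^n$ pairs $(X,Y')$, so this case has probability $o(1)$.

\smallskip
\emph{Case 2: $s\le\eta n$.} The graph $H[X\cup Y]$ has at least $ks$ edges. So it contains a spanning tree, with $2s-2$ edges, and $j=ks/2$ further edges. The graph $F$ contains at most $2n(8D)^{2s-2}$ trees of this size: choose one of at most $4^{2s-2}$ rooted plane trees, and embed it vertex by vertex. The tree determines $X$ and $Y$, and $e_F(X,Y)\le\min\{2\eta Ds,s^2\}$ by~\eqref{eq:mix}. Thus
\[
\binom{e_F(X,Y)}{j}r^j\le\Bigl(\frac{4\mathrm e\cdot e_F(X,Y)}{\alpha Ds}\Bigr)^j\le\theta_s^{\,j},\qquad\text{where }\theta_s=\min\Bigl\{\frac14,\frac{11s}{\alpha D}\Bigr\}.
\]
Since $k$ is large, $(8Dr)^2=(16k/\alpha)^2\le4^{k/4}\le\theta_s^{-k/4}$. As $H$ is $r$-spread, this case has probability at most
\[
\sum_{1\le s\le\eta n}2n(8Dr)^{2s-2}\theta_s^{ks/2}\le2n\sum_{1\le s\le\eta n}\theta_s^{ks/4}.
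\]
If $s\le\sqrt D$ then $\theta_s=O(n^{-1/6})$, and otherwise $\theta_s^{s}\le4^{-\sqrt D}$. So for $k\ge72$ each term of the last sum is $O(n^{-3})$, and the bound is $o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:triangle}}
By monotonicity, in each part we may assume that $p$ equals the stated bound. Then $p=O(n^{-1/3}\log^{1/3}n)$, since $d\ge n^{2/3}$.

\begin{proof}[Proof of Theorem~\ref{thm:triangle}(i)]
Replace $G$ by the subgraph from Lemma~\ref{lem:clean}. We construct a random triangle factor $Q$.
\begin{enumerate}[label=\arabic*.]
\item Sample $M$ by Lemma~\ref{lem:matching}, and take $M',P,Z$ from Lemma~\ref{lem:core}.
\item Let $W=V\setminus(V(M')\cup P)$ and $t=n/3-|M'|$. Then $W\supseteq V\setminus U$, $t\ge n/20$ and $|W|-3t=|M'|-|P|\ge\alpha n$. By~\eqref{eq:U}, we may apply Lemma~\ref{lem:greedy} to sample $t$ disjoint triangles in $G[W]$ that cover $Z\cap W$.
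\item Let $Y$ consist of $P$ and the uncovered vertices of $W$. Then $|Y|=|M'|$ and $P\subseteq Y\subseteq V\setminus Z$. Sample a perfect matching of $\Gamma_M[M',Y]$ by Lemma~\ref{lem:hall}.
\end{enumerate}
The last matching splits $V(M')\cup Y$ into triangles. Together with those from Step~2, they form $Q$.

Let $S$ be a family of $s$ disjoint triangles. If $S\subseteq Q$, then each member of $S$ either comes from Step~2, or comes from Step~3 and has one of its three edges in $M'$. Fix one of these $4^s$ patterns, and suppose that it assigns $j$ triangles to Step~3. It prescribes $j$ edges of $M$ in Step~1, $s-j$ triangles in Step~2, and $j$ edges of the perfect matching in Step~3. The spread bound for each step holds given any outcome of the earlier steps. So for an absolute constant $C$, the pattern occurs with probability at most
\[
\Bigl(\frac1d\Bigr)^j\Bigl(\frac C{dD}\Bigr)^{s-j}\Bigl(\frac CD\Bigr)^j=\Bigl(\frac C{dD}\Bigr)^s.
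\]
Hence $Q$ is $4C/(dD)$-spread.

We have $dDp^3=K^3\log n$ and $\Delta p^2=2K^2n^{-1/6}\log^{2/3}n$. So Lemma~\ref{lem:coupling} applies with $\tau=dD$ and $\pi=2^{-38}K^3\log n/(dD)$. If $K$ is large, Theorem~\ref{thm:FKNP} shows that $\cT_\pi$ contains a triangle factor with high probability. By the coupling, so does $G_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}(ii)]
Now $G$ is the original graph and $dDp^3=\frac1{27}\log n$. Fix a set $S$ of $\lceil n^{1/7}\rceil$ vertices, and expose the edges of $G_p$ that meet $S$. For $v\in S$, let $L_v$ be the set of edges $xy$ of $G-S$ with $vx,vy\in G_p$. These sets are independent, and $\EE|L_v|\le dDp^2$ by Lemma~\ref{lem:clean}. Jensen's inequality gives
\[
\EE(1-p)^{|L_v|}\ge\exp(-2dDp^3)=n^{-2/27}.
\]
The probability that $S$ spans an edge of $G_p$, or that two of the sets $L_v$ intersect, is at most $|S|^2(p+dDp^4)=o(1)$. If neither happens, then $v\in S$ lies in a triangle of $G_p$ exactly when some edge of $L_v$ is kept, and these events are conditionally independent. So the probability that every vertex of $S$ lies in a triangle is at most
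\[
o(1)+\EE\prod_{v\in S}\bigl(1-(1-p)^{|L_v|}\bigr)\le o(1)+\bigl(1-n^{-2/27}\bigr)^{|S|}=o(1).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:end}
Each value of $Q$ has probability at most $(4C/(dD))^{n/3}$. So for large $n$, every graph as in Theorem~\ref{thm:triangle} has at least $(cd/n^{1/3})^n$ triangle factors, where $c>0$ is absolute. This removes the logarithm from the count in~\cite[Corollary~7.2]{CCHZ}.

The construction of $Q$ uses neither Theorem~\ref{thm:FKNP} nor the coupling, so by itself it proves the conjecture of Krivelevich, Sudakov and Szab\'o. Morris's theorem is more general: it covers all cliques, and assumes only~\eqref{eq:mix} and a minimum degree condition. Our inequality~\eqref{eq:swap} uses the operator norm, and we make no claim in that wider setting.

\end{document}
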